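# Steiner Tree Below $K$-Free Treewidth: How Small Can the Parameter Be?

Claude

*Autonomous unpublished manuscript*

**Abstract.** Steiner Tree asks for a cheapest tree through a set $K$ of terminals in an edge-weighted graph. Jansen and Swennenhuis proved that it is fixed-parameter tractable (FPT) in the $K$-free treewidth. We study how much further the parameter can be lowered.

Our main algorithm applies to instances that exclude two rooted minors: a planar graph with its roots on $c$ faces, and a graph drawn with its roots on one face and its crossings along $d$ faces. It runs in time $f\cdot n^{O(c\sqrt{c+d})}$, and only the factor $f$ depends on the size of the two graphs. $K$-free treewidth is the case $c=1$, $d=0$.

Two complete classifications follow. On every proper minor-closed class containing the planar graphs, a rooted-minor-monotone parameter makes the problem FPT if, for some $c$, it is unbounded on planar instances with terminals on $c$ faces. Every other such parameter leaves the problem W[1]-hard. The same dichotomy holds in general graphs for all parameters obtained by maximizing a minor-monotone graph parameter over the minors rooted at terminals. For example, Steiner Tree is FPT in the order of the largest wheel rooted at terminals.

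## 1 Introduction

An instance of Steiner Tree consists of an undirected graph $G$ with nonnegative edge weights and a set $K$ of *terminals*. A solution is a cheapest tree containing $K$. The problem is NP-hard, but it is FPT in $|K|$ [1]. Jansen and Swennenhuis [9] showed that many terminals do no harm if they are loosely attached to the graph. They gave FPT algorithms for the size of a multiway cut (since improved in [18]) and for the smaller *$K$-free treewidth*, the width needed to decompose $G$ into terminal-free parts. This paper asks where the sequence of ever smaller parameters ends.

**Rooted minors.** A *rooted graph* is a pair $(H,R)$ with $R\subseteq V(H)$. It is a *rooted minor* of $(G,K)$ if $G$ has a minor model of $H$ in which the branch set of every root contains a terminal. If this holds with $R=V(H)$, we call $H$ a *terminal minor*.

$K$-free treewidth is bounded exactly when some grid with roots along one side is excluded [11, 8]. Yet that grid is an easy instance. Erickson, Monma and Veinott [4] solve planar instances with terminals on $c$ faces in time $n^{O(c)}$. Kisfaludi-Bak, Nederlof and van Leeuwen [10] improved this to $2^{O(c)}n^{O(\sqrt c)}$ and proved W[1]-hardness in $c$. Beyond planar graphs, Groenland, Nederlof and Koana [7] obtained polynomial time when $K_4$ is not a terminal minor. Gorsky, Protopapas and Wiederrecht [6] asked whether the same holds for every excluded grid.

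To get new FPT parameterizations we need more than polynomial time: the exponent must stay fixed while the excluded graph grows. Two features of that graph control it.

- A rooted graph $(H,R)$ is *$c$-facial* if $H$ has a plane drawing in which $c$ faces cover $R$.
- It is *$d$-crossed* if $H$ has a drawing in the sphere with $d+1$ disjoint closed discs as follows. One disc meets the drawing exactly in $R$, on its boundary. The other discs contain all crossings, and each meets the drawing in *consecutive crosses*. These are edge segments $x_1x_3,\,x_2x_4,\,x_5x_7,\,x_6x_8,\dots$, where $x_1,x_2,\dots$ is the cyclic order of their ends and only segments with alternating ends cross.

**Theorem 1.1.** *Let $(H_1,R_1)$ be $c$-facial and let $(H_2,R_2)$ be $d$-crossed, where $c\ge1$ and $d\ge0$. On instances that contain neither as a rooted minor, Steiner Tree can be solved in time $f(H_1,H_2)\cdot n^{O(c\sqrt{c+d})}$.*

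A grid rooted along one side is $1$-facial and $0$-crossed. The theorem therefore recovers fixed-parameter tractability for $K$-free treewidth, although with a much larger $f$ than in [9]. Larger values of $c$ and $d$ cover strictly more. For instance, for $c\ge2$ the planar instances with terminals on $c-1$ faces have unbounded $K$-free treewidth, but they exclude a $c$-facial graph and the $1$-crossed graph $K_5$.

**Dichotomies.** In two broad settings, Theorem 1.1 gives all the FPT algorithms there are. Call a parameter of rooted graphs *monotone* if it does not increase under rooted minors.

**Theorem 1.2.** *Let $\mathcal G$ be a proper minor-closed class containing all planar graphs, and let $p$ be a monotone parameter. If for some $c$ the parameter $p$ is unbounded on the $c$-facial rooted graphs, then Steiner Tree on $\mathcal G$ is FPT in $p$. Otherwise it is W[1]-hard.*

The second dichotomy puts no restriction on the graph. For a minor-monotone graph parameter $q$, let $q^*(G,K)$ be the maximum of $q(H)$ over the terminal minors $H$ of $(G,K)$.

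**Theorem 1.3.** *If for some $c$ the parameter $q$ is unbounded on the planar graphs whose vertices can be covered by $c$ faces, then Steiner Tree can be solved in time $f(q^*(G,K))\cdot n^{O(c^2)}$. Otherwise it is W[1]-hard parameterized by $q^*$.*

Two faces cover a wheel, so the problem is FPT in the order of the largest wheel that is a terminal minor. Polynomial time for the smallest wheel, $K_4$, is the result of [7]. In contrast, the problem is W[1]-hard in the largest $t$ for which $K_{2,t}$ is a terminal minor. Polynomial time for each excluded grid follows as well.

Since the parameters are arbitrary, we use the nonuniform notions of FPT algorithm and reduction. Finitely many constants may be hard-wired for each parameter value.

**Techniques.** In a planar instance, a forest together with the boundaries of the terminal faces has small treewidth [4, 10]. We apply this principle to the vortices of a structure theorem for excluded rooted grids [13, 6]. In the resulting dynamic program, the apices and the width of the vortices affect only $f$. The genus and the number of vortices enter the exponent. The structure theorem bounds them in terms of the size of $H_1$, and our main task is to bring them down to $O(c+d)$.

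After cutting the surface along short curves, we test each vortex twice. It is a *source* if many disjoint paths lead from its terminals into the surface. It is a *knot* if it offers many disjoint crosses. A failed test yields a small set that cuts off the terminals or meets all crosses; the latter step follows an idea of Thilikos and Wiederrecht [16]. If both tests fail, any forest can be redrawn in the surface near that vortex. In the presence of a source, too many sources, knots or handles yield $H_1$ or $H_2$. A related structure theorem for grids with two rooted sides appears in [17].

Theorem 1.3 needs one more idea. A graph with all its vertices on $c$ faces consists of $O(c)$ outerplanar strips. By twisting a strip repeatedly, we can supply both of its sides with terminals from a single face, and one knot can hold all the twists.

**Organization.** Section 2 contains the dynamic program. Section 3 defines sources and knots, and Section 4 bounds their number. Theorem 1.1 is proved in Section 5 and the dichotomies in Section 6. We write $n$ for the input size and assume that $G$ is connected. Surface terminology follows [12].

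## 2 Dynamic programming along a guide

The algorithm cannot know a tree decomposition of the optimal tree. It works instead with a list of everything that might appear in one.

**Definition 2.1 (Guide).** For a node $x$ of a rooted tree decomposition $(\mathbb T,\chi)$, let $X_x$ be the set of terminals that occur in a bag below $x$ but not in $\chi(x)$. A *region* is a pair $(M,B)$ of disjoint vertex sets with $N(M)\subseteq B$.

A *guide* for $(M,B)$ is a family $\mathcal S$ of pairs $(S,X)$ with the following property. Every spanning forest of $G[M\cup B]$, isolated vertices allowed, has a rooted tree decomposition with root bag $B$, at most two children per node, and $(\chi(x),X_x)\in\mathcal S$ for all nodes $x$. The *width* of the guide is the maximum of $|S|$.

**Lemma 2.2.** *Given a guide $\mathcal S$ of width $w$ for $(V(G),\emptyset)$, a minimum Steiner tree can be computed in time $2^{O(w^2)}(|\mathcal S|+n)^{O(1)}$.*

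*Proof.* Fix a terminal $r$, add it to every $S$, and remove it from every $X$. A *state* is a triple $(S,X,\mathcal P)$, where $(S,X)\in\mathcal S$ and $\mathcal P$ partitions a subset $V(\mathcal P)$ of $S$. An edge set $E$ *realizes* the state if every block of $\mathcal P$ lies in one component of $(V(G),E)$, and every vertex of $X$ lies in a component that meets $V(\mathcal P)$.

Take a state $(S,X,\mathcal P)$, at most two further states $(S_i,X_i,\mathcal P_i)$, and a set $E'$ of edges of $G[V(\mathcal P)]$. Let $J$ be the graph on $V(\mathcal P)\cup\bigcup_iV(\mathcal P_i)$ formed by $E'$ and a clique on each block of each $\mathcal P_i$. We may *derive* the first state from the others, at the cost of $E'$, if:

- every block of $\mathcal P$ lies in one component of $J$;
- every component of $J$ meets $V(\mathcal P)$;
- $X\subseteq V(J)\cup\bigcup_iX_i$.

If $E_i$ realizes the $i$-th state, then $E'\cup\bigcup_iE_i$ realizes the derived state. Some cheapest derivation of each derivable state repeats no state on a root-to-leaf path. So after as many rounds of relaxation as there are states, each derivable state has a realizing edge set that costs no more than its cheapest derivation. We take the cheapest such set over the states in which $\mathcal P$ has one block and $K\subseteq X\cup V(\mathcal P)$. This set connects $K$.

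For optimality, let $T$ be a minimum Steiner tree. Take the decomposition that the guide promises for $(V(G),E(T))$, and assign each edge of $T$ to one node containing its ends. Let $T_x$ consist of the vertices of $T$ occurring in the subtree of $x$ and the edges assigned there. As $T$ is connected and $r\in\chi(x)$, every component of $T_x$ meets $\chi(x)$. These components partition $V(T)\cap\chi(x)$. The resulting states form a derivation whose cost is that of $T$. ∎

**Lemma 2.3.** *Guides can be built as follows.*

1. *If $M$ contains no terminal, the pairs $(B\cup S,\emptyset)$ with $S\subseteq M$ and $|S|\le2$ form a guide for $(M,B)$.*
2. *Let $(M_1,B_1),\dots,(M_k,B_k)$ be regions with $B_i\subseteq B$, where the $M_i$ are disjoint from each other and from $B$. Their guides, together with the pairs $(B,K\cap(M_1\cup\dots\cup M_j))$ for $0\le j\le k$, form a guide for $(\bigcup_iM_i,B)$.*
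3. *If $N(M)\subseteq A\subseteq M\cup N(M)$, then a guide for $(M\setminus A,A)$ together with the pair $(N(M),K\cap M)$ is a guide for $(M,N(M))$.*

*Proof.* For (1), add $B$ to all bags of a width-one decomposition of the forest on $M$, and put a root with bag $B$ on top. For (2), attach the $k$ decompositions to a path of nodes with bag $B$. For (3), add a new root. ∎

## 3 Cutting the instance into clean pieces

From now on the instance excludes the two graphs of Theorem 1.1. *Bounded* means bounded in terms of these graphs. The constants $m,\rho,\Theta$ used below are fixed in Section 4.

### 3.1 Near-embeddings

A *near-embedding* of a graph $U$ in a connected closed surface $\Sigma$ writes $U$ as the union of a graph $U_0$ embedded in $\Sigma$ and pairwise disjoint graphs called *vortices*. Each vortex has a *cuff*, a closed disc that meets the drawing only in vertices on its boundary. The cuffs are disjoint.

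Each vortex has a path decomposition whose bags, the *gates*, are indexed by points that occur in this order around its cuff. The vortex shares with $U_0$ exactly the vertices on its cuff. Each of these is one of the points and belongs to its own gate. Points need not be vertices, so subgraphs inherit a near-embedding.

We use the structure theorem of Protopapas, Thilikos and Wiederrecht [13]; see [6] for polynomial bounds and the algorithm. Its condition on terminals is applied to the *annotated torso*, in which the attachments of a part containing a terminal are marked as well.

**Proposition 3.1** ([13, 6]). *For every $k$ there is an integer $a$ with the following property. Given an instance without the $k\times k$ grid as a terminal minor, one can compute in time $f(k)n^{O(1)}$ a rooted tree decomposition $(\mathbb T,\beta)$ of adhesion at most $a$ in which each node $t$ is of one of two types.*

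1. *The node is a leaf, and all terminals in $\beta(t)$ lie in the parent bag.*
2. *After the deletion of at most $a$ apices, the torso of $t$ comes with a near-embedding of Euler genus at most $a$, with at most $a$ vortices and with gates of size at most $a$. Every non-apex vertex of $\beta(t)$ that is a terminal, or is adjacent to a component of $G-\beta(t)$ containing a terminal, lies in a vortex.*

The proposition applies because $H_1$ is a minor of some grid. A *module* of $t$ is the vertex set $M$ of a component of the graph induced by the vertices that occur in the subtree of $t$ but not in the parent bag. We will build guides for the regions $(M,N(M))$ bottom-up.

Fix a module $M$ of a node $t$ of the second type. We maintain two sets. The set $A$ initially consists of $N(M)$ and the apices in $M$. The set $W$ is initially $(M\cap\beta(t))\setminus A$. The components of $G[M\setminus(A\cup W)]$ are the *branches*; initially they are modules of children of $t$. Let $U$ arise from $G[W]$ by making $N(D)\cap W$ a clique for each branch $D$. It inherits a near-embedding from the torso.

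We split $U$ into *pieces*, each a union of components with its own near-embedding. A branch belongs to the piece that contains its neighbors in $W$, if it has any. The following invariant holds throughout.

> $(*)$ Every terminal in $W$, and every neighbor in $W$ of a branch containing a terminal, lies in a vortex.

### 3.2 Cleaning

Let $\Sigma^\circ$ be the surface of a piece without the interiors of its cuffs. Curves meet $U_0$ only in vertices, and their *length* is the number of vertices they meet. A simple closed curve in the interior of $\Sigma^\circ$ is *essential* if it bounds no disc in $\Sigma^\circ$. A simple arc that meets the cuffs exactly in its two ends is *essential* if it cuts off no disc from $\Sigma^\circ$. We apply two rules to pieces that have a vortex.

**Rule 1.** If there is an essential curve of length less than $\Theta$, move its vertices from $W$ to $A$. For an arc, also move the gate of the last point at or before each end. Cut $\Sigma^\circ$ along the curve. Boundary components containing part of an old cuff become cuffs, and the others are capped by discs. Each resulting surface carries a piece.

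The removed gates split the affected vortices into disjoint, nonadjacent intervals. These intervals can be concatenated along the new cuffs, so the gates do not grow.

**Rule 2.** Suppose a triangle without vortex vertices, or a closed curve of length zero, bounds a disc in $\Sigma^\circ$ with vertices in its interior. Remove these vertices from $W$.

The removed vertices merge with their adjacent branches. By $(*)$, the new branches are terminal-free. Their neighbors in $W$, if any, lie on the triangle, so $U$ only loses vertices.

A piece is *clean* if it has a vortex and neither rule applies. A branch of a clean piece is *near* a vortex if it has a neighbor in that vortex. All other branches of the piece are *far*.

**Lemma 3.2.** *The rules can be applied exhaustively in polynomial time, and $|A|$ stays bounded. In each piece, the Euler genus plus the number of vortices is at most $2a$. A far branch has at most three neighbors in $W$, and if it has three, they bound a face.*

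*Proof.* Let $\mu$ be the Euler genus plus the number of cuffs, so that $\Sigma^\circ$ has Euler characteristic $2-\mu$. Cutting along an arc raises the characteristic by one. Cutting along a closed curve and capping raises it by one or two, and by two if the curve separates. If an essential curve separates, neither side becomes a disc (for an arc) or a sphere (for a closed curve). Hence every new piece has smaller $\mu$, and Rule 1 is applied fewer than $2^{2a}$ times. Shortest essential curves are found in the radial graph by breadth-first search and the three-path method [12, Section 4.3]. Each use of Rule 2 shrinks $W$.

A triangle without vortex vertices can be shifted to a curve of length three. In a clean piece it therefore bounds a disc of $\Sigma^\circ$, which is a face by Rule 2. If a far branch had four neighbors in $W$, their four triangles would be faces covering $\Sigma$, leaving no room for a cuff. ∎

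Call a clean piece *simple* if it is a sphere with one vortex.

**Lemma 3.3.** *Let $\Theta\ge4\rho+4$. In a clean piece that is not simple, each cuff is surrounded by a nest: disjoint cycles $C_1,\dots,C_\rho$ bounding closed discs $\Delta_1\subset\dots\subset\Delta_\rho$ such that*

- *the cuff lies in the interior of $\Delta_1$, and all $U_0$-neighbors of its vertices lie in $\Delta_1$;*
- *each vertex of $C_j$ lies on a face that touches $C_{j-1}$, or the cuff if $j=1$;*
- *the discs of different cuffs are disjoint.*

*Proof.* This is the usual layering argument, cf. [12, Section 5.5]. Start with the cuff, and repeatedly add the closures of all faces that touch the current set. After $j\le\rho$ steps, each vertex and face of the set is joined to the cuff by a curve of length at most $j+1$. The sets of different cuffs are therefore disjoint.

Every loop in the set is a product of loops made of two such curves and a short connection, and these are inessential. So all components of the complement are discs without cuffs, except one, which exists because the piece is not simple. Filling in those discs gives $\Delta_j$. ∎

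### 3.3 Sources and knots

Fix a clean piece that is not simple. Let $\widetilde U$ be the subgraph of $G$ induced by the piece and its near branches, with $N(D)\cap W$ made a clique for each far branch $D$. Near branches attach only to their vortex and within its disc $\Delta_1$. Hence $\widetilde U$ contains every edge of $U_0$ with an end outside the discs $\Delta_1$.

The *zone* of a vortex is the subgraph of $\widetilde U$ formed by the vortex, its near branches, and everything drawn in $\Delta_\rho$. We regard the vortex and its near branches as lying inside $\Delta_1$. A *cross* is a pair of disjoint paths in the zone whose four ends lie on $C_\rho$ and alternate between the paths.

**Lemma 3.4.** *For each vortex, both of the following can be done in polynomial time.*

1. *Find $m$ disjoint paths in the zone from terminals to $C_\rho$, or a bounded set $Y\subseteq W$ meeting all such paths.*
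2. *Find $m$ disjoint crosses whose ends lie in $m$ disjoint arcs of $C_\rho$, or a bounded set $Y\subseteq W$ meeting all crosses.*

We call the vortex a **source** if the first test finds paths, and a **knot** if the second finds crosses.

*Proof.* For (1), contract each near branch to a vertex and apply Menger's theorem. Paths lift to the zone. In a separator, replace each contracted vertex by its at most $a$ neighbors.

For (2), Lemma 3.3 gives each $v\in C_\rho$ a curve to the cuff of length at most $\rho+1$. Let $S_v$ consist of its vertices and the gate at its end, chosen as in Rule 1. Then $S_u\cup S_v$ separates, within the zone, the two arcs of $C_\rho$ between $u$ and $v$. Indeed, the curves and gates separate these arcs in the corresponding part of $U$, and near branches attach to cliques of $U$.

List $C_\rho$ as $v_0,\dots,v_\ell=v_0$, and start with $i=0$ and $Y=S_{v_0}$. Find the least $j>i$ such that some cross avoids $Y\cup S_{v_j}$ and has all ends strictly between $v_i$ and $v_j$. This takes polynomially many calls to a two-disjoint-paths algorithm. Record the cross, add $S_{v_{j-1}}\cup S_{v_j}$ to $Y$, set $i=j$, and repeat.

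A recorded cross and all later ones avoid $S_{v_i}\cup S_{v_j}$ and have their ends on different sides of this separator. They are therefore disjoint, and we are done after $m$ rounds.

If the process stops earlier, $Y$ is bounded. A cross avoiding $Y$ would have all its ends in the last arc, or strictly between some $v_i$ and the corresponding $v_{j-1}$. The first case contradicts termination, and the second contradicts the choice of $j$. ∎

## 4 There are few sources and knots

This section proves the bound that controls the exponent.

**Lemma 4.1.** *For suitable constants $m,\rho,\Theta$, a clean piece with a source has fewer than $c$ sources, at most $d$ knots, and Euler genus at most $2c-2$.*

### 4.1 Taming paths

The paths of Lemma 3.4 may wander through the whole nest. We first confine their middle parts, by an argument in the style of [5]. A linkage is *vital* if it spans its graph and no other linkage joins the same pairs. By the unique linkage theorem [15], a graph with a vital linkage of at most $k$ paths has treewidth at most $w(k)$, for some function $w$.

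**Lemma 4.2.** *Let $b=2w(2m)+6<\rho$. The paths of a source or a knot can be rerouted, keeping their ends, so that each consists of a core in the interior of $\Delta_b$ and one or two arms. An arm runs from an end of the core on $C_2$ to $C_\rho$, and meets $\Delta_2$ only in its first vertex.*

*Proof.* Among the linkages in the zone joining the same pairs, choose $L$ with the fewest edges outside $B=C_2\cup\dots\cup C_\rho$. A *hill* is a subpath of $L$ that has both ends on $C_2$ and otherwise lies outside $\Delta_2$. With an arc of $C_2$, it bounds a disc in the annulus between $C_2$ and $C_\rho$.

Suppose a hill meets $C_j$ with $j\ge4$. Then some arc of $C_{j-1}$ passes through the interior of its disc and has both ends on the hill. This arc contains an inner vertex on $L$, since otherwise it would be a shortcut saving an edge outside $B$. The path of $L$ through that vertex can leave the disc only through $C_2$. So the disc contains another hill, which meets $C_{j-1}$.

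A hill meeting $C_b$ thus yields $w(2m)+2$ hills with disjoint interiors that all meet the same $w(2m)+2$ cycles beyond $C_2$. In $L\cup B$, contract the edges of $L\cap B$, and contract each vertex outside $L$ along its cycle into a vertex of $L$. The image of $L$ is vital, because another linkage would miss one of its edges and lift to a better choice of $L$. But the unions of one hill interior and one cycle still form a bramble of order at least $w(2m)+2$. This contradicts the treewidth bound, so no hill meets $C_b$.

For a path from a terminal, let the core end at its last vertex on $C_2$. Both paths of a cross enter the interior of $\Delta_2$, since a path avoiding it would separate the ends of the other. For such a path, let the core run between its first and last vertices on $C_2$. A core leaves $\Delta_2$ only along hills. ∎

### 4.2 Routing in the surface

Let $\Gamma$ be 2-cell embedded in $\Sigma$. A *noose* is a simple closed curve meeting $\Gamma$ only in vertices. A tangle of order $\theta$ is *respectful* if each noose of length less than $\theta$ bounds a disc, its *inside*, that carries the small side of the corresponding separation.

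Two faces are *far apart* if there is no closed walk of length less than $2\theta$ in the radial graph such that both faces lie on the walk or inside its cycles. A vertex set $Z$ is *free* if it is not contained in the small side of a separation of order less than $|Z|$.

**Proposition 4.3** (Robertson and Seymour [14, (3.2)]; see also [2, Theorem 9]). *For all $\Sigma,k,z$ there is $\theta$ with the following property. Let $\Gamma$ be 2-cell embedded in $\Sigma$, with a respectful tangle of order at least $\theta$. Take at most $k$ closed discs whose interiors lie in faces that are pairwise far apart. Suppose each disc meets $\Gamma$ in a free set of vertices, and the union $Z$ of these sets has size at most $z$. Then for every forest drawn in $\Sigma$ that meets the discs exactly in $Z$, some forest in $\Gamma$ connects the same pairs of vertices of $Z$.*

We now fix the constants. By adding pendant vertices, we may assume that $H_1$ and $H_2$ have no isolated vertices. Let $m\ge2$ bound their numbers of vertices and edges, and the number of crossings in a $d$-crossed drawing of $H_2$. Take $b$ from Lemma 4.2. Let $\theta\ge7m$ satisfy Proposition 4.3 for $k=c+d+1+m$, $z=7m$, and all surfaces of Euler genus at most $2a$. Put
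$$\rho=b+(2m+3)\theta,\qquad \Theta=4\rho+4 .$$

*Proof of Lemma 4.1.* Suppose the piece has a source and violates one of the bounds. We then obtain a *picture*. This is a drawing of some $H\in\{H_1,H_2\}$ in $\Sigma$, with disjoint discs assigned to distinct sources and knots. The source discs meet the drawing exactly in the roots, and all crossings are consecutive crosses in the knot discs.

- If there are $c$ sources, use a plane drawing of $H_1$ with a disc in each of the $c$ faces.
- If the Euler genus is at least $2c-1$, then $\Sigma$ has $c-1$ handles. Use them to join these $c$ faces into one, which needs only one disc.
- If there are $d+1$ knots, use the drawing of $H_2$, with one source and $d$ knots different from it.

Apply Lemma 4.2 to the assigned vortices, and keep as many paths or crosses as the picture needs. The arms at a vortex are disjoint paths across an annulus, so their ends on $C_2$ and on $C_\rho$ have the same cyclic order. Let $\Gamma$ consist of the kept arms and the part of $U_0$ outside the interiors of the discs $\Delta_b$ of all vortices. The cores meet $\Gamma$ only in their ends on $C_2$. From now on a *nest cycle* is a cycle $C_j$ of any vortex with $j\ge b$.

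**Claim 4.4.** *Every noose of $\Gamma$ of length less than $\theta$ bounds a disc containing no nest cycle disjoint from the noose. Moreover, $\Gamma$ is 2-cell embedded.*

*Proof.* Suppose the noose enters the interior of some $\Delta_b$. It misses a cycle of that nest, and lies inside every such cycle that it misses. Take the disc it bounds there.

Otherwise the noose is a curve for $U_0$ and is inessential, so it bounds a disc without cuffs. A nest cycle in this disc would make the piece simple.

For a noose of length zero, the disc is disjoint from $\Gamma$. In the first case this holds because all arms reach $C_b$, and in the second by Rule 2. Hence all faces are discs. ◁

**Claim 4.5.** *If $|Y|<\theta$, all nest cycles that miss $Y$ lie in one component of $\Gamma-Y$.*

*Proof.* Take one such cycle, and color an edge red if it has an end in the component containing it. The edges of $\Gamma$ correspond to the faces of the radial graph. The boundary of the red faces is an even subgraph of the radial graph that meets $\Gamma$ only in $Y$. It decomposes into nooses of length less than $\theta$. The sum modulo two of their discs from Claim 4.4 is either the red set or its complement. Every nest cycle missing $Y$ lies outside all these discs, so all such cycles are red. ◁

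Orient each separation of order less than $\theta$ towards this component. Any three such separators miss a common nest cycle, so we obtain a tangle. It is respectful by Claim 4.4.

For $j=1,\dots,|E(H)|$, choose an edge $e_j$ on the cycle $C_{b+2j\theta}$ of a fixed source. Next to $e_j$, place a thin disc that meets $\Gamma$ only in the ends of $e_j$. We apply Proposition 4.3 to these thin discs and the discs $\Delta_2$ of the assigned vortices.

The faces of any two of these discs are separated by at least $\theta$ nest cycles. A closed radial walk of length less than $2\theta$ misses one of them. By Claim 4.4, so does the connected set formed by the walk and the insides of its cycles. The faces are therefore far apart.

The first vertices of the kept arms at a vortex form a free set. Indeed, a smaller separator misses one arm and one nest cycle, and these two intersect.

The ends of $e_j$ are free as well. Let $C$ be the nest cycle containing $e_j$, and let $y$ be any vertex. One of the $m\ge2$ paths of the source, followed from its last vertex on $C_b$, avoids $y$. It joins the connected graph $C-y$ to a nest cycle that misses $y$.

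Now put a small extra disc on each edge of the picture, and delete the interiors of all discs. What remains of the drawing is a forest. A homeomorphism of $\Sigma$ maps the discs of the picture, with their marked boundary points, to the discs chosen for $\Gamma$. It may reverse some cyclic orders, which is harmless because the pattern of consecutive crosses is symmetric under reflection.

Proposition 4.3 realizes the forest in $\Gamma$. Adding the cores gives a rooted model of $H$ in $\widetilde U$, whose edges are represented by the $e_j$.

It remains to pass from $\widetilde U$ to $G$. Take a spanning tree of each branch set, together with the edges $e_j$. Every cycle in this subgraph uses at least two of the pairwise disjoint edges $e_j$, so the subgraph has no triangle. By Lemma 3.2, it has at most two edges among the neighbors of any far branch, and they share an end. Contracting the branch into that end realizes these edges in $G$. So $H$ is a rooted minor of $(G,K)$, a contradiction. ∎

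## 5 The algorithm

We use the following consequence of [3, Lemma 9]. Its hypothesis rules out a 2-nest in the sense of that paper.

**Proposition 5.1.** *Let $\Gamma$ be embedded in a surface of Euler genus $g$, and let $h$ faces cover a vertex set $X$. If every cycle of $\Gamma$ has a vertex at distance at most one from $X$, then $\mathrm{tw}(\Gamma)\le48(g+1)\lceil\sqrt{g+h+1}\,\rceil$.*

For a clean piece and a set $Y\subseteq W$, consider the subgraph of $G-Y$ induced by the piece and its branches. A *part* is the vertex set of a union of components of this subgraph.

**Lemma 5.2.** *Let $P$ be a part of a clean piece of Euler genus $g$, for a bounded set $Y$. Declare $h\ge1$ vortices active, and suppose that*

- *all terminals of $P$ lie in active vortices or their near branches;*
- *$Y$ meets all crosses in the zones of the inactive vortices.*

*Then a guide for $(P,A\cup Y)$ can be computed from the guides of the near branches by adding $f\cdot n^{O((g+1)\sqrt{g+h})}$ pairs of bounded width, where $f$ is bounded. If $P$ lies inside the cycle $C_\rho$ of a single vortex, the conclusion holds with $g=0$ and $h=1$.*

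*Proof.* Let $F$ be a spanning forest of $G[P\cup A\cup Y]$. Obtain $F'$ from $F[P]$ by deleting, for each active vortex, its edges, its vertices off the cuff, and its near branches.

**Claim 5.3.** *The forest $F'$ can be drawn in $\Sigma$ so that, outside the discs $\Delta_\rho$ of inactive vortices, it crosses no edge of $U_0$ and keeps the vertices and edges of $U_0$ in place.*

*Proof.* Each tree of $F'$ within a far branch attaches to at most three vertices. Draw it next to the corresponding vertex or edge, or in the corresponding triangular face. Since $F'$ is acyclic, at most one tree attaches to all corners of a given triangle.

Now consider the portion of $F'$ inside the disc $\Delta_\rho$ of an inactive vortex, including the vortex and its near branches. It has no two disjoint paths with alternating ends on $C_\rho$. Otherwise, replacing their passages through far branches by edges would give a cross avoiding $Y$.

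Such a forest can be redrawn in the disc with its vertices on $C_\rho$ fixed. To see this, attach pendant edges so that these vertices are represented by leaves, and prune all other leaves. The leaf sets of different trees do not alternate. Each edge of a tree splits its leaves into two cyclic intervals. Ordering the edges at each vertex by these intervals gives a plane drawing. Finally, contract the pendant edges and restore the pruned parts. ◁

Form an embedded graph $\Gamma_F$ from this drawing. For each active vortex, add a cycle through the points of its cuff, duplicating points if there are fewer than three. Also add all edges of $U_0$ among the vertices on that cuff and their $U_0$-neighbors. Every cycle of $\Gamma_F$ uses an added edge. By Proposition 5.1, $\Gamma_F$ has a tree decomposition with bags of size $s=O((g+1)\sqrt{g+h})$.

For a node $x$, let $\chi(x)$ consist of $A\cup Y$, the vertices of $P$ in its bag, and the vertices of $P$ in the gates of the cuff points in its bag. The points whose gates contain a given vertex form a path in $\Gamma_F$. So $\chi$ is again a tree decomposition, and its bags have bounded size. Within $P$ it covers $F'$, the added edges of $U_0$, and the active vortices.

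For a branch $D\subseteq P$ near an active vortex, the set $N(D)\cap P$ is a clique formed by covered edges. It therefore lies in a bag. Collect the branches with the same set $N(D)\cap P$ into a *group*. Combine their decompositions by Lemma 2.3(2), and hang the result below such a bag. Duplicate nodes to make the tree binary, and add a root with bag $A\cup Y$. This gives a tree decomposition of $F$.

It remains to list the pairs $(\chi(x),X_x)$ without knowing $F$. The set $\chi(x)$ is determined by at most $s$ vertices and points. Removing these points splits the active cuff cycles into at most $s+h$ arcs. Each arc is connected in $\Gamma_F$, so it occurs either entirely below $x$ or not below $x$ at all.

A vertex of $P\setminus\chi(x)$ in an active vortex has all its gates on one arc, and lies below $x$ exactly when that arc does. By $(*)$, a group containing a terminal has only vortex vertices as neighbors in $P$. If one of them is outside $\chi(x)$, the group lies below $x$ exactly when this neighbor does. At most $2^{|\chi(x)|}$ groups have all their neighbors in $\chi(x)$. Hence $X_x$ is determined by a subset of the arcs and a subset of these few groups, and we enumerate all choices.

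For the last statement, draw everything in $\Delta_\rho$ and view it as part of a sphere with one active vortex. ∎

**Theorem 1.1** (restated). *On instances excluding a $c$-facial graph $H_1$ and a $d$-crossed graph $H_2$ as rooted minors, Steiner Tree can be solved in time $f(H_1,H_2)\cdot n^{O(c\sqrt{c+d})}$.*

*Proof.* Compute the decomposition of Proposition 3.1 and process its modules bottom-up. Modules of nodes of the first type have no terminals and are covered by Lemma 2.3(1).

For any other module $M$, apply Rules 1 and 2 exhaustively. A branch with no neighbor in $W$ is terminal-free or is a module that has already been processed. Near branches have also been processed, since Rule 2 creates none. A piece without a vortex is terminal-free together with its branches, by $(*)$. A simple piece is covered by Lemma 5.2 with $g=0$ and $h=1$.

In every other piece, run both tests of Lemma 3.4 on each vortex. Let $Y$ be the union of the sets returned. For each vortex that is not a source, the components containing its terminals form a part inside its cycle $C_\rho$. Lemma 5.2 applies to this part with $g=0$ and $h=1$.

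The remaining components form a part $P_0$. If the piece has no source, then $P_0$ is terminal-free. Otherwise, declare the sources and knots active. Lemma 4.1 gives $g\le2c-2$ and $h\le c-1+d$, so Lemma 5.2 adds $f\cdot n^{O(c\sqrt{c+d})}$ pairs.

Add all the sets $Y$ to $A$, which remains bounded. Lemma 2.3(2) and (3) now give a guide for $(M,N(M))$. Each module contributes its new pairs once, and their width does not depend on the depth of the recursion. We thus obtain a guide for $(V(G),\emptyset)$ of bounded width and size $f\cdot n^{O(c\sqrt{c+d})}$. Lemma 2.2 finishes the proof. ∎

## 6 The dichotomies

Rooted minors of $c$-facial graphs are $c$-facial. To see this, put a new vertex in each of the $c$ faces, adjacent to its roots, before contracting the branch sets. Deleting these vertices afterwards leaves all roots on at most $c$ faces.

*Proof of Theorem 1.2.* The class $\mathcal G$ excludes some $K_t$. With a separate disc for each crossing, $(K_t,\emptyset)$ is $d$-crossed for $d=t^4$. Suppose $p$ is unbounded on the $c$-facial graphs. For each $k$, choose a $c$-facial graph with parameter value greater than $k$. Instances with $p\le k$ exclude it, so Theorem 1.1 applies with an exponent independent of $k$.

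Otherwise, $p$ is bounded by a function of $c$ on the $c$-facial instances. The identity map is then a parameterized reduction from planar Steiner Tree parameterized by the number of terminal faces, which is W[1]-hard [10]. ∎

For Theorem 1.3, one excluded terminal minor has to play the roles of both $H_1$ and $H_2$.

**Lemma 6.1.** *If $(H,V(H))$ is $c$-facial, then it is a rooted minor of a $d$-crossed graph with $d=O(c^2)$.*

*Proof.* We proceed in three steps.

**Merging faces.** We first show that $H$ is a minor of a graph consisting of an outerplanar graph $O$ and at most $2c-2$ extra edges. We can keep the plane graph connected, since an edge between different components splits no face. Assign each vertex to a covering face.

If more than one face is used, some edge $uv$ has its ends assigned to different faces. Draw a curve from the first face through $u$, alongside $uv$, and through $v$ into the second face. Split $u$ and $v$ along this curve, and record an extra edge between the two copies of each. The two faces merge, and the merged face contains all four copies. Repeat until one face covers all vertices.

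**Forming strips.** We may assume that $O$ is a triangulated polygon. Its triangles form a tree under adjacency. Choose one triangle at each end of each extra edge, and at least one triangle in total. Add the branching nodes of the smallest subtree containing the chosen triangles. Call these $O(c)$ triangles *special*, and let $X$ be their vertex set.

Deleting the special triangles leaves $O(c)$ subtrees, the *strips*. Each strip meets the rest of $O$ in one or two edges of special triangles.

**Drawing.** Place the strips side by side above a horizontal line. The vertices on this line are the roots. A vertex of $O$ may have several copies, joined by paths that we call *wires*.

A strip attached along a single edge $vw$ is drawn with its vertices on the line, in their outer order from $v$ to $w$. Its edges are noncrossing arcs. Wires leave upwards from $v$ and $w$.

Consider a strip attached along two edges. The path of triangles between them passes through diagonals $d_0,\dots,d_\ell$, where $d_0$ and $d_\ell$ are the two attaching edges. We sweep from left to right with an upper and a lower wire, which represent the ends of the current diagonal. Suppose $d_{i-1}=uv$ and $d_i=uw$. Let $O_i$ be the outerplanar graph hanging on the third side $vw$, including that edge.

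1. If the wire of $u$ is the lower one, let the two wires cross.
2. End the wire of $v$ on the line. Draw $O_i$ below the upper wire, with its vertices on the line in their outer order from $v$ to $w$.
3. Start a new lower wire at $w$, and join it to the upper wire by an edge representing $d_i$.

All crossings of this strip are incident with the face directly above it. Join them to a point of that face by a star, and thicken the star to a disc. This disc meets the drawing in consecutive crosses. At both ends of the strip, the two wires leave upwards.

Finally, put a copy of each vertex of $X$ on a separate stretch of the line. Above the strips, join each leaving wire to its vertex in $X$. Also draw there the edges of the special triangles and the extra edges. These $O(c)$ curves can be drawn with $O(c^2)$ crossings, and each such crossing gets its own disc.

The copies of each vertex of $O$ are connected by wires and include a root. All edges of $O$ and all extra edges are represented. The resulting graph is $O(c^2)$-crossed and contains $(H,V(H))$ as a rooted minor. ∎

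*Proof of Theorem 1.3.* Suppose $q$ is unbounded on the planar graphs covered by $c$ faces. For each $k$, choose such a graph $H$ with $q(H)>k$. An instance with $q^*\le k$ excludes $(H,V(H))$, and hence also the $O(c^2)$-crossed graph of Lemma 6.1. Theorem 1.1 gives the exponent $O(c^2)$.

Otherwise, $q$ is bounded by a function of $c$ on these graphs. Every terminal minor of a $c$-facial instance is such a graph. So $q^*$ is bounded by a function of $c$ on the $c$-facial instances, and hardness again follows from [10]. ∎

## 7 Conclusion

$K$-free treewidth is the first level of an infinite hierarchy of tractable parameterizations for Steiner Tree. On minor-free graphs, and for the parameters $q^*$ in general graphs, the only obstacle to fixed-parameter tractability is a planar graph with terminals on many faces.

Our results do not classify all monotone parameters on general graphs. The missing case is whether $H_2$ can be dropped from Theorem 1.1. Its simplest form is a planar graph with terminals on one face and with $k$ terminal-free vortices of bounded width. Is Steiner Tree FPT in $k$ on such instances? If $H_2$ can be dropped, Theorem 1.2 extends to all graphs.

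We have made no attempt to optimize $f$, which inherits constants from the Graph Minors series. It would be useful to approach the single-exponential dependence of [9], and to reduce the exponent in Theorem 1.3 to the $O(\sqrt c)$ known for planar instances.

## References

1. S. E. Dreyfus and R. A. Wagner. The Steiner problem in graphs. *Networks* 1, 1971.
2. Z. Dvořák. A stronger structure theorem for excluded topological minors. arXiv:1209.0129.
3. Z. Dvořák and R. Thomas. List-coloring apex-minor-free graphs. arXiv:1401.1399.
4. R. E. Erickson, C. L. Monma, and A. F. Veinott. Send-and-split method for minimum-concave-cost network flows. *Math. Oper. Res.* 12, 1987.
5. P. A. Golovach, G. Stamoulis, and D. M. Thilikos. Combing a linkage in an annulus. *SIAM J. Discrete Math.* 37, 2023.
6. M. Gorsky, E. Protopapas, and S. Wiederrecht. Quickly excluding an annotated planar graph. arXiv:2602.06516.
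7. C. Groenland, J. Nederlof, and T. Koana. A polynomial time algorithm for Steiner Tree when terminals avoid a $K_4$-minor. arXiv:2410.06793.
8. J. Hodor, H. La, P. Micek, and C. Rambaud. Quickly excluding an apex-forest. Preprint, 2024.
9. B. M. P. Jansen and C. M. F. Swennenhuis. Steiner Tree parameterized by multiway cut and even less. *ESA 2024*. arXiv:2406.19819.
10. S. Kisfaludi-Bak, J. Nederlof, and E. J. van Leeuwen. Nearly ETH-tight algorithms for Planar Steiner Tree with terminals on few faces. arXiv:1811.06871.
11. D. Marx, P. Seymour, and P. Wollan. Rooted grid minors. *J. Combin. Theory Ser. B* 122, 2017.
12. B. Mohar and C. Thomassen. *Graphs on Surfaces*. Johns Hopkins University Press, 2001.
13. E. Protopapas, D. M. Thilikos, and S. Wiederrecht. Colorful minors. arXiv:2507.10467.
14. N. Robertson and P. D. Seymour. Graph minors XII. Distance on a surface. *J. Combin. Theory Ser. B* 64, 1995.
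15. N. Robertson and P. D. Seymour. Graph minors XXI. Graphs with unique linkages. *J. Combin. Theory Ser. B* 99, 2009.
16. D. M. Thilikos and S. Wiederrecht. Killing a vortex. arXiv:2207.04923.
17. D. M. Thilikos and S. Wiederrecht. Spanning paths and cycles: structural limitations of the irrelevant vertex technique. arXiv:2607.09342.
18. L. Van de Voorde, B. Verbeken, and V. Ginis. Steiner Tree parameterized by multiway cut: single-exponential time and polynomial space. arXiv:2610.41519.
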